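\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\EE{\mathbb E}
\newcommand\bE{\overline{\mathbb E}}
\newcommand\PP{\mathbb P}
\newcommand\RR{\mathbb R}
\newcommand\HH{\mathbb H}
\newcommand\LL{\mathbb L}
\newcommand\cC{\mathcal C}
\newcommand\cG{\mathcal G}
\newcommand\cI{\mathcal I}
\newcommand\cL{\mathcal L}
\newcommand\cO{\mathcal O}
\newcommand\cP{\mathcal P}
\newcommand\cR{\mathcal R}
\newcommand\cW{\mathcal W}
\newcommand\fA{\mathfrak A}
\newcommand\hh{\mathsf h}
\newcommand\bv{\mathbf v}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\sgn}{sgn}

\title[LDP through shocks]{Laplace principle through shocks for large population games with control interaction}
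\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study large deviations of the optimal states in cooperative and potential stochastic differential games whose costs depend on the joint empirical distribution of states and controls. The horizon is arbitrary, and we assume neither monotonicity nor convexity in the state, so the master equation may develop shocks. We show that the decay rate of a deviation is always comparable to its excess cost. We compute it exactly whenever the competing mean field optimizers are finitely many and have affinely independent momenta. On a shock, the rate is the value of a Donsker--Varadhan problem set in the viscous shock layer. In two classes of nonconvex models this gives a full large deviation principle for generic terminal costs. We also construct a game with smooth data for which no large deviation principle holds.
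\end{abstract}

\maketitle

\section{Introduction}

Luo and Tangpi \cite{LT} proved large deviation principles (LDP) for large games with interaction through the controls, assuming that the master equation has a Lipschitz classical solution. We ask what happens after this solution has broken down. We describe the game in its cooperative form; Nash equilibria of potential games are covered by Remark \ref{rem:nash}.

Fix $d\ge1$, $T>0$ and independent $d$-dimensional Brownian motions $(W^i)$. Player $i\le N$ chooses a square integrable control $\alpha^i$, progressive for the filtration of $(W^1,\dots,W^N)$, and moves according to
\begin{equation}\label{eq:sde}
dX^i_t=\alpha^i_t\,dt+dW^i_t,\qquad X_0=x^N\in(\RR^d)^N .
\end{equation}
With $L^N(x):=\frac1N\sum_i\delta_{x^i}$, the players jointly minimize
\begin{equation}\label{eq:cost}
\EE\bigg[\int_0^TF\big(t,L^N(X_t,\alpha_t)\big)\,dt+G\big(L^N(X_T)\big)\bigg].
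\end{equation}
We are interested in the empirical measure $\mu^N$ of the optimal trajectories.

Convergence to a McKean--Vlasov control problem was proved by Lacker \cite{La} and, with control interaction, by Djete \cite{Dj} and Lauri\`ere and Tangpi \cite{LaT}. Large deviations were obtained by Delarue, Lacker and Ramanan \cite{DLR} for closed-loop Nash equilibria, and in \cite{LT} for open-loop equilibria and a linear-quadratic cooperative game. Both papers compare the players with a particle system built from the master equation, to which results such as \cite{DG,BDF} apply. The required regularity is typically obtained from a short horizon or from monotonicity; see \cite{JM} for monotone games of controls.

Without convexity the limit problem can have several optimizers, and its value function need not be differentiable \cite{BC}. The master equation then has shocks. In this regime sharp convergence rates for the values are available \cite{Mu}, but less is known about trajectories. Cardaliaguet and Souganidis \cite{CS} prove quantitative propagation of chaos from an open and dense set of initial conditions. For suitable i.i.d.\ initial states in that set, Cardaliaguet, Jackson, Mimikos-Stamatopoulos and Souganidis \cite[Proposition 2.9]{CJMS} bound the probability of a $\cW_2$-deviation by $C\exp(-N^{1-\eta})$. To our knowledge, an LDP past the first shock was available only for a purely quadratic control cost. There the Cole--Hopf transform turns the optimal law into a Gibbs measure of the type studied in \cite{BAB}. General interactions through the controls destroy this structure.

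Shocks matter even when the typical trajectory avoids them, because a rare trajectory can reach a shock and stay on it at finite cost. The price of doing so turns out to depend on the feedback inside a layer of width $1/N$. We determine this feedback and the resulting rate. We also show that where four branches with coplanar momenta meet, the layer can keep changing with $N$, and the LDP can fail.

Section \ref{sec:results} contains the assumptions and results. The general theorems are proved in Section \ref{sec:proofs}, which ends with an example. Section \ref{sec:means} treats interaction through the means and contains the counterexample.

\section{Setting and main results}\label{sec:results}

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the scalar product and norm of the space $\LL^2$ of $\RR^d$-valued random variables, and $\|\cdot\|_1$ for the $\LL^1$ norm. Functions of measures are identified with their lifts: $F(t,X,A)=F(t,\cL(X,A))$ and $G(X)=G(\cL(X))$. The gradient of a lift is a function of its argument, and this function depends only on the law \cite[Chapter 5]{CD}. We may therefore use any probability space. In particular, an \emph{$N$-vector} $x\in(\RR^d)^N$ is regarded as a random variable on $\{1,\dots,N\}$ with the uniform law, so that $\langle x,y\rangle=\frac1N\sum_ix^i\cdot y^i$. Constants $C$ do not depend on $N$. The following conditions are assumed throughout.

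\begin{enumerate}[label=(A\arabic*),leftmargin=32pt]
\item\label{a1} $F(t,\cdot,\cdot)$ and $G$ have Lipschitz Fr\'echet gradients, uniformly in $t$, and $|F(t,\cdot)-F(s,\cdot)|\le C|t-s|^{1/2}$.
\item\label{a2} There are $0<\gamma\le\Gamma$ such that
\[
\tfrac\gamma2\|A'-A\|^2\le F(t,X,A')-F(t,X,A)-\langle D_AF(t,X,A),A'-A\rangle\le\tfrac\Gamma2\|A'-A\|^2 .
\]
\item\label{a3} $|D_XF|+|DG|\le C$ a.s., and $\|D_AF(t,X,0)\|\le C$.
\item\label{a4} The points $x^N$ are deterministic, and $L^N(x^N)\to m_0$ in $(\cP_2(\RR^d),\cW_2)$.
\end{enumerate}
These are the counterparts of the regularity, convexity and boundedness conditions of \cite{LT} for the dynamics \eqref{eq:sde}. Convexity is required only in the control.

Let $\cC=C([0,T];\RR^d)$, with canonical process $\omega$ and filtration $(\mathcal F_t)$. We equip $\cP_1(\cC)$ with the Wasserstein distance $\cW_1$ and write $\theta_t$ for the marginals of $\theta\in\cP_1(\cC)$. For $t<T$ and $m\in\cP_2(\RR^d)$, let $\fA(t,m)$ be the set of laws $\theta$ under which $\omega$ is constant on $[0,t]$, $\omega_t\sim m$, and $d\omega_s=\beta^\theta_s\,ds+dW_s$ on $[t,T]$ with $\beta^\theta$ progressive and square integrable. Put
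\[
J_{t,m}(\theta):=\int_t^TF(s,\omega_s,\beta^\theta_s)\,ds+G(\omega_T)\quad\text{under }\theta\in\fA(t,m),
\]
and $J_{t,m}=\infty$ elsewhere. Let $U(t,m)$ be the infimum and $\cO(t,m)$ the set of optimizers, which is nonempty by Lemma \ref{lem:limit}. The \emph{momentum} of $\vartheta\in\cO(t,m)$ is its initial adjoint state
\[
p_\vartheta(x):=\EE^\vartheta\bigg[DG(\omega_T)+\int_t^TD_XF(s,\omega_s,\beta_s^\vartheta)\,ds\ \bigg|\ \omega_t=x\bigg]\in\LL^2(m).
\]
Finally, define
\[
\cI^-(\theta):=\lim_{r\downarrow0}\liminf_{N\to\infty}-\frac1N\log\PP\big(\cW_1(\mu^N,\theta)<r\big),
\]
and define $\cI^+$ in the same way with $\limsup$. An exponentially tight sequence satisfies the LDP, or equivalently the Laplace principle, if and only if $\cI^-=\cI^+$. The common value is then a good rate function \cite[Lemma 1.2.18 and Chapter 4]{DZ}.

\begin{theorem}\label{thm:bounds}
The sequence $(\mu^N)$ is exponentially tight in $\cP_1(\cC)$, and
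\[
\frac{J_{0,m_0}-U(0,m_0)}{\Gamma}\le\cI^-\le\cI^+\le\frac{J_{0,m_0}-U(0,m_0)}{\gamma}.
\]
In particular, for each $\eps>0$ there is $c>0$ such that $\PP\big(\cW_1(\mu^N,\cO(0,m_0))\ge\eps\big)\le e^{-cN}$ for all large $N$.
\end{theorem}

To give the exact rate we need to describe the shock layer.

\begin{definition}
The point $(t,m)$ is \emph{simplicial} if $\cO(t,m)$ has finitely many elements $\vartheta^0,\dots,\vartheta^K$ and their momenta $p_0,\dots,p_K$ are affinely independent in $\LL^2(m)$.
\end{definition}

Let $H(t,X,Y):=\sup_A\{-\langle Y,A\rangle-F(t,X,A)\}$, and let $\Lambda(t,X,Y)$ be the maximizer. Given $(t,m)$, let $\chi$ be the identity in $\LL^2(m)$ and put $h:=H(t,\chi,\cdot)$. At a simplicial point consider the operator
\[
\cR w:=\frac12\sum_{k,l}\langle p_k,p_l\rangle\,\partial_{kl}w+\sum_k\partial_kw\;h(p_k)-h\Big(\sum_k\partial_kw\;p_k\Big),
\]
acting on functions $w$ on $\RR^{K+1}$ with $w(y+c\mathbf 1)=w(y)+c$. The \emph{profile} $w$ is the limit as $s\to\infty$ of the Lipschitz solution of $\partial_sw=\cR w$ started from $\min_ky_k$; see Lemma \ref{lem:layer}. Let $V:=\operatorname{span}\{p_k-p_0\}$, a Euclidean space of dimension $K$. The feedback at position $z\in V$ in the layer is
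\[
a(z):=\Lambda\Big(t,\chi,\sum_k\partial_kw\big(\langle p_0,z\rangle,\dots,\langle p_K,z\rangle\big)\,p_k\Big)\in\LL^2(m).
\]
Now let $\theta\in\fA(0,m_0)$ and $m=\theta_t$. We regard $\LL^2(m)$ as a subspace of $\HH:=\LL^2(\cC,\mathcal F_t,\theta)$. Let $\Pi$ be the orthogonal projection onto $V$, let $\Pi^\perp=1-\Pi$, and put
\begin{equation}\label{eq:ell}
\ell_t(\theta):=\inf_{(\rho,b)}\bigg\{\frac12\int_V\big|b(z)+\Pi(\beta^\theta_t-a(z))\big|^2\rho(z)\,dz+\frac12\Big\|\Pi^\perp\Big(\beta_t^\theta-\int_Va\rho\,dz\Big)\Big\|^2\bigg\}.
\end{equation}
The infimum runs over smooth positive probability densities $\rho$ on $V$ and smooth fields $b:V\to V$ with $\frac12\Delta\rho=\dv(b\rho)$. Our main result is the following.

\begin{theorem}\label{thm:main}
Let $T>0$ be arbitrary and let $\theta\in\fA(0,m_0)$. If $(t,\theta_t)$ is simplicial for a.e.\ $t$, then $t\mapsto\ell_t(\theta)$ is integrable and
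\begin{equation}\label{eq:rate}
\cI^-(\theta)=\cI^+(\theta)=\int_0^T\ell_t(\theta)\,dt .
\end{equation}
If every $\theta\in\fA(0,m_0)$ has this property, then $(\mu^N)$ satisfies the LDP in $\cP_1(\cC)$, with good rate function given by \eqref{eq:rate} on $\fA(0,m_0)$ and by $+\infty$ elsewhere.
\end{theorem}

Where the optimizer is unique, $V=\{0\}$ and $\ell_t=\frac12\|\beta_t^\theta-a\|^2$. This is the rate of \cite{DLR,LT}, obtained here without any regularity of $U$ or nondegeneracy of the optimizer. On a shock, $\ell_t$ can be strictly smaller than this expression evaluated at each of the competing optimal feedbacks; see Remark \ref{rem:pinning}.

We verify the hypothesis in two nonconvex models. Let $\cG_n$ be the Fr\'echet space of smooth functions on $\RR^n$ whose derivatives of positive order are bounded. \emph{Generic} means outside a meagre set. Let $L:\RR^d\to\RR$ be smooth, with bounded and uniformly positive Hessian.
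\begin{enumerate}[label=(M\arabic*),leftmargin=34pt]
\item\label{m1} $F=\EE[L(A)]$ and $G=g(\EE[\phi(X)])$, where $L$ is real analytic, $\phi\in\cG_d$ is bounded and $g\in\cG_1$.
\item\label{m2} $F=\frac12\|A-\EE A\|^2+L(\EE A)$ and $G=g(\EE X)$, where $g\in\cG_d$.
\end{enumerate}

\begin{theorem}\label{thm:generic}
Fix $d$, $T$, $L$ and $\phi$. In both models, for generic $g$, the sequence $(\mu^N)$ satisfies the LDP with rate function \eqref{eq:rate} from every initial condition. In \ref{m2} with $d=1$ this holds for every $g$.
\end{theorem}

Some condition on the shocks is necessary.

\begin{theorem}\label{thm:fail}
There is a game of the form \ref{m2}, with $d=2$, $T=2$ and $x^N=0$, for which $(\mu^N)$ satisfies no LDP at speed $N$.
\end{theorem}

The proofs use no auxiliary particle system. We first observe that the entropy of a control relative to the optimal one is comparable to its excess cost. This gives Theorem \ref{thm:bounds}. Applied to the event that a given optimizer is selected, it also locates the value of the game within $O(1/N)$ of a minimum of $K+1$ branches. These branches serve as coordinates in the layer, and a comparison argument identifies the profile. We are then left with a slow population coupled to a fast diffusion in $V$.

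Several ingredients are borrowed. The compactness argument in Lemma \ref{lem:limit} follows \cite{BDF,La}, and the localization in time is the blow-up method of \cite{FM}. The first term in \eqref{eq:ell} is the functional of Donsker and Varadhan \cite{DV}. Local rates of ergodic control type occur for multiscale diffusions in \cite{DS}, and diffusions with a prescribed jump of the drift across a hyperplane are treated in \cite{BDE}. In our problem the interface and its inner structure are not prescribed and have to be derived from the game.

\begin{remark}\label{rem:nash}
Suppose that each player has her own cost, and that a unilateral change of her open-loop control changes this cost by $N$ times the change in \eqref{eq:cost}. An example is a running cost $f(X^i,\alpha^i)+\frac1N\sum_jk(X^i-X^j,\alpha^i-\alpha^j)$ with $k$ even, together with a terminal cost of the same form. The cooperative optimum is then a Nash equilibrium. Conversely, the first order conditions of any open-loop equilibrium are \eqref{eq:sde} together with
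\[
\alpha_t=\Lambda(t,X_t,Y_t),\qquad Y_t=\EE\Big[DG(X_T)+\int_t^TD_XF(s,X_s,\alpha_s)\,ds\ \Big|\ W_{\cdot\wedge t}\Big].
\]
This nondegenerate FBSDE has Lipschitz coefficients that are bounded in the forward variable, so its solution is unique \cite{De}. Theorems \ref{thm:bounds} and \ref{thm:main} therefore apply to the unique open-loop Nash equilibrium of such games.
\end{remark}

\section{Laplace principle for arbitrary horizons}\label{sec:proofs}

We first collect some facts about the $N$-player problem. If $\bar A$ is the conditional expectation of $A$ given a $\sigma$-field that makes $X$ measurable, then $D_AF(t,X,\bar A)$ is orthogonal to $A-\bar A$. Hence
\begin{equation}\label{eq:jensen}
F(t,X,A)\ge F(t,X,\bar A)+\tfrac\gamma2\|A-\bar A\|^2 .
\end{equation}
In particular $\Lambda(t,X,Y)$ is a function of $(X,Y)$. By convex duality, $\Lambda$ is Lipschitz in $Y$, $\|\Lambda\|\le C(1+\|Y\|)$, and
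\begin{equation}\label{eq:Hconvex}
H(t,X,Y')-H(t,X,Y)+\langle\Lambda(t,X,Y),Y'-Y\rangle\ge\tfrac1{2\Gamma}\|Y'-Y\|^2 .
\end{equation}
By \ref{a3}, the functions $F,G,H$ are Lipschitz in $X$ for $\|\cdot\|_1$. A function bounded by $\eps$ with Lipschitz gradient has gradient $O(\sqrt\eps)$. Applying this to differences of translates shows that $D_XF$, $DG$ and $\Lambda$ are uniformly continuous in $(t,X)$ for $\|\cdot\|_1$.

A \emph{controlled system} from $(t,x)$ is a solution of $dX=\alpha\,ds+dW$, $X_t=x$, on any filtered space, with finite energy $\EE\int_t^T\|\alpha\|^2ds$. We take $X$ constant before $t$. Let $v^N(t,x)$ be $N$ times the minimal cost. Using the same control from two starting points gives $|D_{x^i}v^N|\le C$. By standard parabolic theory, $v^N$ is a classical solution of $\partial_tv+\frac12\Delta v=NH(t,x,Dv)$. The unique optimal control is the feedback
\[
a^N(t,x):=\Lambda(t,x,Dv^N(t,x)),\qquad\|a^N\|\le C .
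\]
Along any controlled system,
\begin{equation}\label{eq:ito}
dv^N(s,X_s)=N\big(H(s,X_s,Dv^N)+\langle Dv^N,\alpha_s\rangle\big)\,ds+N\langle Dv^N,dW_s\rangle .
\end{equation}
With $\mathcal E(X):=\frac12\EE\int_t^T\|\alpha_s-a^N(s,X_s)\|^2ds$, it follows from \ref{a2} that
\begin{equation}\label{eq:gap}
\gamma\,\mathcal E(X)\le\operatorname{cost}(X)-\tfrac1Nv^N(t,x)\le\Gamma\,\mathcal E(X).
\end{equation}
Using the optimal control process for $x$ at the starting point $x+y$, we get from \ref{a1}
\begin{equation}\label{eq:grad}
\begin{gathered}
Dv^N(t,x)=\EE\Big[DG(X_T)+\int_t^TD_XF(s,X_s,\alpha_s)\,ds\Big]\quad\text{along the optimal system},\\
v^N(t,x+y)\le v^N(t,x)+N\langle Dv^N(t,x),y\rangle+CN\|y\|^2 .
\end{gathered}
\end{equation}

We use three classical tools. Let $P^N$ be the law of the optimal system.
\begin{enumerate}[label=(T\arabic*),leftmargin=32pt]
\item\label{t1} If $P^N(B)>0$, then $P^N(\cdot\,|B)$ is the law of a controlled system with $N\mathcal E(X)=-\log P^N(B)$. The law of any controlled system has entropy at most $N\mathcal E(X)$ relative to $P^N$; see \cite{Fo,Le}. By the entropy inequality,
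\[
-\log P^N(B)\le\big(N\mathcal E(X)+\log2\big)/\PP(X\in B).
\]
\item\label{t2} If a weakly continuous flow of probability measures solves $\partial_sm=\frac12\Delta m-\dv(bm)$ with $\iint|b|\,dm_s\,ds<\infty$, then it is the flow of marginals of a weak solution of $dX=b(s,X_s)ds+dW$ \cite{Tr}.
\item\label{t3} If $dX=\beta(s,X)ds+dW$ and $\int|\beta(s,X)|^2ds<\infty$ a.s., then the conditional law of $X$ given the initial $\sigma$-field is determined by $\beta$ and the starting point. This follows from Girsanov's theorem and localization.
\end{enumerate}

We write $(t_N,x_N)\to(t,m)$ if $t_N\to t<T$ and $L^N(x_N)\to m\in\cP_2(\RR^d)$ in $\cW_1$.

\begin{lemma}\label{lem:limit}
Let $(t_N,x_N)\to(t,m)$.
\begin{enumerate}[label=(\roman*)]
\item If controlled systems from $(t_N,x_N)$ have bounded energy and $L^N(X)\to\theta$ in probability, then $J_{t,m}(\theta)\le\liminf\operatorname{cost}(X)$.
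\item We have $\frac1Nv^N(t_N,x_N)\to U(t,m)$. The set $\cO(t,m)$ is nonempty, and for the optimal systems $\cW_1(L^N(X),\cO(t,m))\to0$ in probability.
\item If $\cO(t,m)=\{\vartheta\}$ and $x_N$ is coupled with $\chi\sim m$ so that $\|x_N-\chi\|_1\to0$, then $\|Dv^N(t_N,x_N)-p_\vartheta(\chi)\|\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider systems of bounded energy, with $W$ and $\alpha$ set to zero before $t_N$. Put $y_N=Dv^N(t_N,x_N)$ and $M^N=L^N(y_N,X,W)$. Let $c_N$ be the realized cost, which is a function of $M^N$. The $\frac14$-H\"older seminorms satisfy $\EE\frac1N\sum_i[X^i]^2\le C$, so $(M^N)$ is tight for $\cW_1$. By Skorokhod's theorem we may assume that $M^N\to M$ a.s.\ along a subsequence. Almost surely, under $M$, the process $W$ is a Brownian motion on $[t,T]$ in the filtration of $(y,X,W)$. Indeed, this amounts to countably many martingale identities, and under $M^N$ the error in each is an average of $N$ bounded, orthogonal, centered variables.

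Fix an outcome and a subsequence along which $c_N$ is bounded. Represent $M^N$ and $M$ by variables $(y^N,X^N,W^N)\to(y,X,W)$ converging in $\LL^1$. By coercivity, $\alpha^N=\frac d{ds}(X^N-W^N)$ is bounded in $\LL^2$, so it converges weakly to $\alpha=\frac d{ds}(X-W)$. The law $\Theta$ of $X$ lies in $\fA(t,m)$, and $\beta^\Theta_s(X)$ is the conditional expectation of $\alpha_s$ given the past of $X$. By \ref{a2} and \eqref{eq:jensen},
\begin{equation}\label{eq:lsc}
c_N\ge J_{t,m}(\Theta)+\frac\gamma2\int_0^T\big(\|\alpha^N_s-\alpha_s\|^2+\|\alpha_s-\beta_s^\Theta(X)\|^2\big)ds-o(1).
\end{equation}
The negative parts of $c_N$ are uniformly integrable, so Fatou's lemma gives (i).

By the law of large numbers, the cost of $N$ independent copies of $\theta\in\fA(t,m)$ tends to $J_{t,m}(\theta)$. The gradient bound and \eqref{eq:ito} with $\alpha=0$ give
\[
\tfrac1N|v^N(s,x)-v^N(s',x')|\le C\cW_1(L^N(x),L^N(x'))+C(1+\|x\|_1)|s-s'|^{1/2}.
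\]
Hence $\limsup\frac1Nv^N(t_N,x_N)\le U(t,m)$. For the optimal systems we also have $\liminf c_N\ge U(t,m)$ a.s.\ by \eqref{eq:lsc}. Thus $c_N\to U(t,m)$ in $\LL^1$, and a.s.\ along a subsequence. Now \eqref{eq:lsc} shows that, almost surely, $\Theta$ is optimal, $\alpha^N\to\alpha$ strongly, and $\alpha=\beta^\Theta(X)$. This proves (ii).

In case (iii), $\Theta=\vartheta$. By \ref{t3}, the conditional law of $X$ given $(y,X_t)$ is $\vartheta(\cdot\,|\omega_t=X_t)$. The law $\nu$ of $(X_t,y)$ is deterministic, being the limit of $L^N(x_N,y_N)$. Pair the first line of \eqref{eq:grad} with $e(x_N,y_N)$, where $e$ is bounded and continuous. Strong convergence of the controls and bounded convergence give $\int y\cdot e\,d\nu=\int p_\vartheta(x)\cdot e\,d\nu$. So $\nu$ is the law of $(\chi,p_\vartheta(\chi))$. Approximating $p_\vartheta$ in $\LL^2(m)$ by bounded Lipschitz functions gives (iii).
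\end{proof}

\subsection{General bounds: Proof of Theorem \ref{thm:bounds}}

The sets $\{\mu:\int(|\omega_0|^2+[\omega]^2)\,d\mu\le R\}$ are compact in $\cP_1(\cC)$. For the optimal system, $\frac1N\sum[X^i]^2\le C+\frac2N\sum[W^i]^2$. Exponential tightness follows from Fernique's theorem and Chebyshev's inequality.

Suppose that $\cI^-(\theta)<\infty$. Choose a subsequence and radii $r_N\to0$ with $-\frac1N\log\PP(\cW_1(\mu^N,\theta)<r_N)\to\cI^-(\theta)$. Conditioning on these events gives, by \ref{t1}, controlled systems with
\begin{equation}\label{eq:conditioned}
\cW_1(L^N(X),\theta)<r_N\quad\text{a.s.},\qquad\mathcal E(X)\to\cI^-(\theta).
\end{equation}
They have bounded energy, so the first inequality follows from \eqref{eq:gap} and Lemma \ref{lem:limit}.

Let $\theta\in\fA(0,m_0)$. Let $\bar X$ consist of $N$ independent copies of $\theta$, with drifts $\bar\beta$. Relabel them according to their initial positions so that $\EE\|\bar X_0-x^N\|^2\to0$. For the system $\bar X_s+(1-s/T)(x^N-\bar X_0)$, the empirical measure tends to $\theta$ and the cost tends to $J_{0,m_0}(\theta)$. The last inequality follows from \ref{t1} and \eqref{eq:gap}. Finally, $\cI^->0$ outside $\cO(0,m_0)$, so exponential tightness and a finite covering give the concentration bound. \qed

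\subsection{The exact rate: Proof of Theorem \ref{thm:main}}

We isolate the optimizers by a penalty. Let $(f_n)$ be a sequence in the unit ball of $C^2_b(\RR^d)$ that separates measures. For $\vartheta\in\cO(t,m)$ and $r\ge0$, add to $F(s,X,A)$ the term
\[
\bigg(\Big(\sum_n2^{-n}\Big(\EE f_n(X)-\int f_n\,d\vartheta_s\Big)^2-r\Big)^+\bigg)^2 .
\]
The new cost satisfies \ref{a1}--\ref{a3}. Let $U^{\vartheta,r}\ge U$ be its value function. The law $\vartheta$ remains optimal from $(t,m)$, with the same value and momentum. We say that $r$ \emph{isolates} $\vartheta$ if there is no other optimizer.

\begin{lemma}\label{lem:tangent}
(i) The value $r=0$ isolates $\vartheta$. If $\cO(t,m)$ is finite, so does every small $r>0$.

(ii) Let $\theta\in\fA(0,m_0)$ and $\beta=\beta^\theta$. Almost every $t\in(0,T)$ is \emph{good}, in the sense that $\frac1\delta\int_{t-\delta}^{t+\delta}\|\beta_s-\beta_t\|^2ds\to0$ and $s\mapsto U(s,\theta_s)$ is differentiable at $t$. If $t$ is good and $r$ isolates $\vartheta\in\cO(t,\theta_t)$, then at $s=t$
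\begin{equation}\label{eq:tangent}
\frac d{ds}U(s,\theta_s)=\frac d{ds}U^{\vartheta,r}(s,\theta_s)=h(p_\vartheta)+\langle p_\vartheta,\beta_t\rangle .
\end{equation}
\end{lemma}

\begin{proof}
(i) It suffices to show that two optimizers $\vartheta,\vartheta'$ with the same marginals coincide. Let $b(s,x)$ be the average of $\EE^\vartheta[\beta^\vartheta_s|\omega_s=x]$ and $\EE^{\vartheta'}[\beta^{\vartheta'}_s|\omega_s=x]$. By \ref{t2}, some law in $\fA(t,m)$ has drift $b$ and the same marginals. By \eqref{eq:jensen} and \ref{a2}, its cost is strictly smaller unless both drifts equal $b(s,\omega_s)$. Then $\vartheta=\vartheta'$ by \ref{t3}.

(ii) Apply \eqref{eq:ito} to $\bar X$. By Lemma \ref{lem:limit}(ii), for $s_1<s_2<T$,
\[
U(s_2,\theta_{s_2})-U(s_1,\theta_{s_1})=\lim_N\EE\int_{s_1}^{s_2}\big(H(s,\bar X_s,Dv^N)+\langle Dv^N,\bar\beta_s\rangle\big)ds .
\]
The expected integrand is bounded by $C(1+\|\beta_s\|)$. So $U(s,\theta_s)$ is absolutely continuous, and a.e.\ $t$ is good. The same formula holds for the penalized problem. There, by Lemma \ref{lem:limit}(iii) and the law of large numbers, the expected integrand is asymptotically within $C\|\beta_s-\beta_t\|+\eps(s)$ of $h(p_\vartheta)+\langle p_\vartheta,\beta_t\rangle$, where $\eps(s)\to0$ as $s\to t$. This gives the second equality in \eqref{eq:tangent}. The first holds because $(U^{\vartheta,r}-U)(s,\theta_s)$ has a minimum at $s=t$.
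\end{proof}

At a simplicial point $(t,m)$, fix $r>0$ isolating all the optimizers. Let $\bv=(v_0,\dots,v_K)$ be the analogues of $v^N$ for the $K+1$ penalized problems. The penalties vanish near $(t,m)$, so there each $v_k$ solves the same equation as $v^N$. The next lemma is the key estimate. Its proof is given at the end of this subsection.

\begin{lemma}\label{lem:layer}
At a simplicial point the profile $w$ exists, is $C^2$ with bounded Hessian, and solves $\cR w=0$. Its gradient is a probability vector. Along every sequence $(t_N,x_N)\to(t,m)$,
\[
v^N-w(\bv)\to0\qquad\text{and}\qquad\Big\|Dv^N-\sum_k\partial_kw(\bv)\,Dv_k\Big\|\to0 .
\]
\end{lemma}

In particular, the map $a:V\to\HH$ is Lipschitz and has relatively compact range.

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: the fast variable.} Fix a good time $t$ with $(t,\theta_t)$ simplicial, and write $\beta=\beta^\theta_t$. We work on $[t,t+\delta]$ and put $\bE:=\frac1\delta\int_t^{t+\delta}\EE[\,\cdot\,]\,ds$. Limits are taken as $N\to\infty$ and then $\delta\to0$. For $j=1,2$, the symbol $o_j$ denotes a process whose norm has $j$th moment tending to zero under $\bE$.

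Consider controlled systems such that $\bE\|\alpha\|^2$ stays bounded and $L^N(X_{\cdot\wedge t})$ converges in probability to the $\theta$-law of $\omega_{\cdot\wedge t}$. Couple these two measures optimally for $\cW_1$, in a measurable way. This gives an auxiliary space carrying a uniform index $i$ and a stopped path $\omega$. Both $N$-vectors and elements of $\HH$ are random variables on it. For $\psi\in\HH$, let the $N$-vector $\hat\psi$ be its conditional expectation given $i$. For an $N$-vector $y$, let $\check y\in\HH$ be its conditional expectation given $\omega$. These maps are mutually adjoint contractions, known at time $t$.

If $\psi$ is bounded and Lipschitz, then $\|\hat\psi-\psi\|\le\|\psi(X^i)-\psi(\omega)\|\to0$ in probability. By density, $\|\hat\psi-\psi\|\to0$ uniformly on compact subsets of $\HH$. Moreover $\bE\|X_s-X_t\|^2\le C\delta$. Lemmas \ref{lem:limit}(iii) and \ref{lem:layer} hold along arbitrary sequences, hence uniformly on shrinking neighborhoods of $(t,\theta_t)$. Define $Z_s\in V$ by
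\[
\langle p_k-p_0,Z_s\rangle=(v_k-v_0)(s,X_s),\qquad k=1,\dots,K .
\]
The two lemmas and the continuity of $\Lambda$ then give, on the auxiliary space,
\begin{equation}\label{eq:frozen}
Dv_k(s,X_s)=p_k+o_2,\qquad a^N(s,X_s)=a(Z_s)+o_2 .
\end{equation}
Let $e=\sum c_kp_k\in V$ with $\sum c_k=0$. Then $\langle e,Z\rangle=\sum c_kv_k$, and $\sum c_kh(p_k)=-\langle e,\beta\rangle$ by \eqref{eq:tangent}. Applying \eqref{eq:ito} to the functions $v_k$ yields
\begin{equation}\label{eq:fast}
dZ_s=N\big(\Pi(\check\alpha_s-\beta)+o_1\big)ds+\sqrt N\,(dB_s+dM_s),\qquad d\langle M\rangle_s=o_1\,ds .
\end{equation}
Here $M$ is a martingale and $B$ is a standard Brownian motion in $V$. To define $B$, take an orthonormal basis $(e_j)$ of $V$ and orthonormal $N$-vectors $\tilde e_j$, known at time $t$, with $\|\tilde e_j-\hat e_j\|\to0$ in probability. Then put $B^j_s=\sqrt N\langle\tilde e_j,W_s-W_t\rangle$.

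\smallskip
\emph{Step 2: lower bound for the rate.} By Theorem \ref{thm:bounds}, $\cI^-(\theta)<\infty$. Take the systems \eqref{eq:conditioned} and put $q=\alpha-a^N$. Along a subsequence, the measures $\frac12\EE\|q_s\|^2ds$ converge weakly on $[0,T]$. Let $f$ be the density of the absolutely continuous part of the limit. We claim that
\begin{equation}\label{eq:step2}
\int_0^Tf\,dt\le\cI^-(\theta)\qquad\text{and}\qquad\ell_t(\theta)\le f(t)\quad\text{for a.e. }t .
\end{equation}
The first inequality is clear. For the second, fix $t$ as in Step 1 at which the limit measure has derivative $f(t)$. Then
\[
f(t)+o(1)\ge\tfrac12\bE\|q\|^2\ge\tfrac12\bE|\Pi\check q|^2+\tfrac12\|\Pi^\perp\bE\check q\|^2 .
\]
For bounded Lipschitz $\psi\in\HH$, the Brownian increment after $t$ is independent of $\psi(X)$, so
\[
\langle\psi,\bE\check\alpha\rangle=\tfrac1\delta\EE\langle\psi(X),X_{t+\delta}-X_t\rangle+o(1)=\langle\psi,\beta\rangle+o(1).
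\]
Next, by \eqref{eq:conditioned} and Lemma \ref{lem:limit}(ii), $\frac1N(v_k-v_0)(s,X_s)$ converges to $(U^{\vartheta^k,r}-U^{\vartheta^0,r})(s,\theta_s)$, uniformly in the outcome. Hence $|Z_{t+\delta}-Z_t|/(N\delta)\to0$ by \eqref{eq:tangent}. Put $c(z)=\Pi(a(z)-\beta)$. It\^o's formula, \eqref{eq:frozen} and \eqref{eq:fast} give, for all $\varphi\in C_c^\infty(V)$,
\begin{equation}\label{eq:almost}
\Big|\bE\Big[\tfrac12\Delta\varphi(Z)+\big(\Pi\check q+c(Z)\big)\cdot\nabla\varphi(Z)\Big]\Big|\le\eps\big(\|\nabla\varphi\|_\infty+\|\nabla^2\varphi\|_\infty\big),
\end{equation}
where $\eps\to0$ does not depend on $\varphi$.

Pass to a diagonal sequence $(N,\delta)$ along which all these errors vanish, $\bE\check\alpha\to\beta$ weakly in $\HH$, and $\bE a(Z)$ converges strongly to some $\bar a$. Then $\bE\check q\to\beta-\bar a$ weakly, so
\begin{equation}\label{eq:fbound}
f(t)\ge\tfrac12\liminf\bE|\Pi\check q|^2+\tfrac12\|\Pi^\perp(\beta-\bar a)\|^2 .
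\end{equation}

It remains to turn \eqref{eq:almost} into an exact stationary equation. By the Hahn--Banach theorem, the expectation in \eqref{eq:almost} equals $\int\nabla\varphi\,dr_1+\int\nabla^2\varphi\,dr_2$ for vector and matrix valued measures of total variation at most $C\eps$. Let $\eta=\eps^{1/3}$, and let $\kappa$ be the probability density proportional to $\exp(-\sqrt{1+|z/\eta|^2})$, so that $|\nabla\kappa|\le\kappa/\eta$. Put
\[
\rho_0=\bE\,\kappa(\cdot-Z),\qquad j_0=\bE\big[(\Pi\check q+c(Z))\,\kappa(\cdot-Z)\big],\qquad\rho_1=(|r_1|+|r_2|)*\kappa .
\]
Then $\frac12\Delta(\rho_0+\rho_1)=\dv(j_0+j_1)$, where
\[
j_1=\dv(r_2*\kappa)-r_1*\kappa+\tfrac12\nabla\rho_1,\qquad|j_1|\le C\rho_1/\eta .
\]
Let $\rho$ be the normalization of $\rho_0+\rho_1$, and let $b=(j_0+j_1)/(\rho_0+\rho_1)$. This pair is admissible in \eqref{eq:ell}, and $\int a\rho\to\bar a$. The function $(j,\rho)\mapsto|j-c\rho|^2/\rho$ is convex and subadditive, and $c$ is bounded and Lipschitz. Therefore
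\[
\int|b-c|^2\rho\le\int\frac{|j_0-c\rho_0|^2}{\rho_0}+\int\frac{|j_1-c\rho_1|^2}{\rho_1}\le\bE|\Pi\check q|^2+C\eta+C\eps\eta^{-2}.
\]
Together with \eqref{eq:fbound}, this proves \eqref{eq:step2}.

\smallskip
\emph{Step 3: holding the population in the layer.} Fix $t$ as in Step 1 and $\eps>0$. We claim that for every sufficiently short interval $I=[t,t']$ there are controls $u$ with $\int_Iu\,ds=0$ such that $X=\bar X+\int_t^\cdot u\,ds$ satisfies
\begin{equation}\label{eq:step3}
\limsup_N\tfrac12\EE\int_I\|\bar\beta_s+u_s-a^N(s,X_s)\|^2ds\le(\ell_t(\theta)+\eps)|I| .
\end{equation}

Choose $(\rho,b)$ within $\eps/2$ of the infimum in \eqref{eq:ell}, and put $\bar a=\int a\rho$. Then $b\in\LL^2(\rho)$. Testing the stationary equation with truncated linear functions gives $\int b\rho=0$. By \ref{t2} and local pathwise uniqueness, the diffusion with drift $b$ and initial law $\rho$ is a stationary strong solution. It is ergodic by ellipticity. Let $\tilde Z$ be its accelerated version,
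\[
d\tilde Z_s=Nb(\tilde Z_s)\,ds+\sqrt N\,dB_s,
\]
with $\tilde Z_t\sim\rho$ chosen independently. With $\varphi(z)=\sqrt{1+|z|^2}$, use on $[t,t+\delta]$ the control $u_s=\hat\psi_s$, where
\[
\psi_s=\Pi^\perp(a(\tilde Z_s)-\bar a)+b(\tilde Z_s)-\nabla\varphi(Z_s-\tilde Z_s).
\]
Since $Z_s$ is a Lipschitz function of $X_s$, this defines $X$ through a random ODE. Step 1 applies to this system.

As $t$ is good, approximation of $\beta$ by bounded Lipschitz functions gives $\bar\beta_s=\beta+o_2$ on the auxiliary space. Thus \eqref{eq:fast} becomes
\[
d(Z-\tilde Z)=N\big(-\nabla\varphi(Z-\tilde Z)+o_1\big)ds+\sqrt N\,dM .
\]
We have $\EE|Z_t|=o(N)$, because the penalized problems have the same value at $(t,\theta_t)$. Apply It\^o's formula to $\varphi(Z-\tilde Z)$ on the event $\{|\tilde Z_t|\le\sqrt N\}$, whose probability tends to one, and divide by $N\delta$. This gives $\nabla\varphi(Z-\tilde Z)=o_2$, and hence $a(Z)=a(\tilde Z)+o_2$. By \eqref{eq:frozen},
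\[
\bar\beta+u-a^N=b(\tilde Z)+\Pi(\beta-a(\tilde Z))+\Pi^\perp(\beta-\bar a)+o_2 .
\]
So $[t,t+\delta]$ contributes at most $(\ell_t(\theta)+\eps/2+o(1))\delta$ to \eqref{eq:step3}.

The first two terms of $\psi$ have mean zero under $\rho$. By the mean ergodic theorem, $\xi=\int_t^{t+\delta}u\,ds$ satisfies $\limsup_N\EE\|\xi\|^2=o(\delta^2)$. We now use the constant control $-\xi/(\eta\delta)$ during a further time $\eta\delta$. This contributes at most $C(1+\|\beta\|^2)\eta\delta+o(\delta)$. Choosing first $\eta$ and then $\delta$ small proves the claim.

\smallskip
\emph{Step 4: conclusion.} Fix $\eta>0$, and let $\lambda$ be the outer Lebesgue measure of $D=\{t:\ell_t(\theta)\le f(t)-\eta\}$. Let $\eps>0$. Apply Vitali's covering theorem at the Lebesgue points of $f$, first to $D$ and then to the part of $(0,T)$ not yet covered. We obtain finitely many disjoint intervals $I\subset(0,T)$ as in Step 3, each shorter than $\eps$, with the following properties:
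\begin{itemize}
\item the left side of \eqref{eq:step3} is at most $\int_I(f+2\eps)$;
\item it is at most $\int_I(f+2\eps-\eta)$ on intervals of total length at least $\lambda-\eps$;
\item the integral of $1+\|\beta^\theta_s\|^2$ over the uncovered set is at most $\eps$.
\end{itemize}
Concatenate the controls, with $u=0$ between the intervals. This is possible because $X$ returns to $\bar X$ at the end of each interval. Absorb $x^N-\bar X_0$ linearly before the first interval, at a cost that vanishes as $N\to\infty$. Then
\[
\limsup_N\mathcal E(X)\le\int_0^Tf\,dt-\eta\lambda+C\eps .
\]
In particular $\limsup_N\EE\int\|u\|^2ds$ is bounded independently of $\eps$. Also
\[
\cW_1(L^N(X),L^N(\bar X))^2\le\|x^N-\bar X_0\|^2+\eps\int_0^T\|u_s\|^2ds .
\]
So, for fixed $r>0$, the event $\{\cW_1(L^N(X),\theta)<r\}$ has probability at least $1-C\eps/r^2$ in the limit. Apply \ref{t1}, and let $\eps\to0$ and then $r\to0$. We get $\cI^+(\theta)\le\int f-\eta\lambda$. By \eqref{eq:step2}, $\lambda=0$ for every $\eta$. Hence $\ell_t(\theta)=f(t)$ a.e., and \eqref{eq:rate} holds. The last assertion follows from Theorem \ref{thm:bounds}.
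\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:layer}]
\emph{The profile.} Let $S_\tau(y)=-\tau\log\sum_ke^{-y_k/\tau}$. Its gradient $\pi$ is a probability vector, and $\partial_{kl}S_\tau=(\pi_k\pi_l-\pi_k\delta_{kl})/\tau$. By \eqref{eq:Hconvex},
\begin{equation}\label{eq:softmin}
\cR S_\tau\ge\Big(\frac1{2\Gamma}-\frac1{2\tau}\Big)\Sigma_\tau,\qquad\Sigma_\tau:=\frac12\sum_{k,l}\pi_k\pi_l\|p_k-p_l\|^2 .
\end{equation}
By affine independence, the map $z\mapsto(\langle p_k,z\rangle)_k$ identifies $V$ with $\RR^{K+1}/\RR\mathbf1$. In the variable $z$, the equation $\partial_sw=\cR w$ is a viscous Hamilton--Jacobi equation with principal part $\frac12\Delta$.

We use the comparison principle. The solution is nondecreasing in each $y_k$, so its gradient is a probability vector. Each $y_k$ is a stationary solution, so the solution stays below its initial value and is therefore nonincreasing in $s$. By \eqref{eq:softmin} it stays above $S_\Gamma$. Thus the limit exists and satisfies $\cR w=0$ and $S_\Gamma\le w\le\min_ky_k$. Interior estimates show that it is $C^2$ with bounded Hessian.

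\smallskip
\emph{The same bounds for $v^N$.} Start the optimal system from $(t_N,x_N)$, and let $B_k$ be the event that the $k$th penalty vanishes on $[t_N,T]$. By Lemma \ref{lem:limit}(ii), $\sum_kP^N(B_k)\ge1-o(1)$. The system conditioned on $B_k$ pays no penalty in the $k$th problem. By \ref{t1} and \eqref{eq:gap},
\[
v_k\le v^N-\Gamma\log P^N(B_k).
\]
Solving for $P^N(B_k)$ and summing over $k$, we get
\[
S_\Gamma(\bv)-o(1)\le v^N\le\min_kv_k .
\]
Put $\Sigma=\Sigma_{2\Gamma}$. Since the $p_k$ are distinct,
\[
\min_ky_k-S_\Gamma\le\min_ky_k-S_{2\Gamma}=-2\Gamma\log\max_k\partial_kS_{2\Gamma}\le C\Sigma .
\]
Hence the functions $v^N$, $w(\bv)$ and $S_{2\Gamma}(\bv)$ are within a bounded distance of each other, and
\begin{equation}\label{eq:sandwich}
|v^N-w(\bv)|\le C\Sigma(\bv)+o(1).
\end{equation}

\smallskip
\emph{Comparison.} Let $\cR^Nu=\frac1N(\partial_tu+\frac12\Delta u)-H(\cdot,\cdot,Du)$. By the chain rule and Lemma \ref{lem:limit}(iii), $\cR^N[\varphi(\bv)]=(\cR\varphi)(\bv)+o(1)$ for $\varphi\in\{w,S_{2\Gamma}\}$. So
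\[
\cR^Nv^N=0,\qquad\cR^N[w(\bv)]=o(1),\qquad\cR^N[S_{2\Gamma}(\bv)]\ge\tfrac1{4\Gamma}\Sigma(\bv)-o(1).
\]
Fix $R>0$ and let $u$ be either $v^N$ or $w(\bv)$. Run the system with feedback $\Lambda(s,x,Du)$ from $(t_N,x_N)$ during a time $R/N$, and stop it if $\|X-x_N\|$ reaches $N^{-1/4}$. The probability of stopping tends to zero. Up to that time all the estimates above hold uniformly, since they hold along every sequence converging to $(t,m)$. By \eqref{eq:Hconvex}, for any of our three functions $u'$, the drift of $(u'-u)(s,X_s)$ is at least $N(\cR^Nu'-\cR^Nu)$.

Taking $u'=S_{2\Gamma}(\bv)$ shows that the time average of $\EE\Sigma(\bv)$ is at most $C/R+o(1)$. Now take $\{u,u'\}=\{v^N,w(\bv)\}$. By \eqref{eq:sandwich}, for each time $s$ in the interval,
\[
(u'-u)(t_N,x_N)\le C\,\EE\Sigma(\bv(s,X_s))+o(1).
\]
Averaging in $s$ bounds the left side by $C/R+o(1)$. Both orders of $u,u'$ are allowed and $R$ is arbitrary, so $v^N-w(\bv)\to0$.

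\smallskip
\emph{Gradients.} Let $e_N$ be $N$-vectors with $\|e_N\|=1$, and let $\eta>0$. The points $x_N'=x_N+\eta e_N/N$ also converge to $m$. By Lemma \ref{lem:limit}(iii),
\[
v_k(t_N,x_N')-v_k(t_N,x_N)=\eta\langle Dv_k(t_N,x_N),e_N\rangle+o(1).
\]
Use the convergence just proved at both points, the Hessian bound for $w$, and the second line of \eqref{eq:grad}. We obtain
\[
\eta\Big\langle\sum_k\partial_kw(\bv)Dv_k-Dv^N,\ e_N\Big\rangle\le C\eta^2+o(1).
\]
Since $(e_N)$ and $\eta$ are arbitrary, the lemma follows.
\end{proof}

\subsection{Example: A nonconvex cost of an aggregate}

We prove Theorem \ref{thm:generic} for \ref{m1}. We use a standard transversality argument.

\begin{lemma}\label{lem:sard}
Let $\Phi(\zeta,y,\lambda)=g(y)+\Phi_0(\zeta,y,\lambda)$, where $\Phi_0$ is smooth on an open subset of a Euclidean space and $y\in\RR^n$. For generic $g\in\cG_n$ the following holds. If $(y_k,\lambda_k)_{0\le k\le K}$ are critical points of $\Phi(\zeta,\cdot)$ with the same value and distinct $y_k$, then the vectors $\nabla_\zeta\Phi(\zeta,y_k,\lambda_k)$ are affinely independent.
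\end{lemma}

\begin{proof}
It suffices that $0$ be a regular value of the map
\[
(\zeta,(y_k,\lambda_k)_k)\mapsto\big(\Phi(\zeta,y_k,\lambda_k)-\Phi(\zeta,y_0,\lambda_0)\big)_{1\le k\le K}.
\]
Restrict it to a compact set on which the $y_k$ stay in disjoint closed balls. The condition is then open in $g$. It is dense by Sard's theorem, because we can add to $g$ a function equal to an arbitrary small constant near each ball. Countably many $K$ and compact sets suffice.
\end{proof}

Let $\hh(p)=\sup_a\{-p\cdot a-L(a)\}$, and let $u^\lambda$ solve $\partial_tu+\frac12\Delta u=\hh(\nabla u)$ with $u(T)=\lambda\phi$. This function is smooth in $(\lambda,t,x)$, and its derivatives are bounded locally uniformly in $\lambda$. As a smooth solution of an analytic parabolic equation, it is analytic in $x$ for $t<T$ \cite{Fr}. Put $\Psi(\lambda)=\int u^\lambda(t,\cdot)\,dm$.

Let $\vartheta\in\cO(t,m)$, $y=\int\phi\,d\vartheta_T$ and $\lambda=g'(y)$. Mixing $\vartheta$ with a small proportion of another law shows that it is also optimal for the terminal cost $\lambda\EE\phi$. By verification, its drift is $-\nabla\hh(\nabla u^\lambda)$. So $\vartheta$ is determined by $y$, and
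\begin{equation}\label{eq:aggregate}
p_\vartheta=\nabla u^\lambda(t,\cdot),\qquad y=\Psi'(g'(y)),\qquad U(t,m)=g(y)-\lambda y+\Psi(\lambda).
\end{equation}

\emph{Finiteness.} Suppose that $|g'|+|g''|\le B$ for an integer $B$, and that some $\cO(t,m)$ is infinite. Then $y\mapsto y-\Psi'(g'(y))$ vanishes to infinite order at a point $y_*$ with $|y_*|\le\|\phi\|_\infty$. There $\Psi''g''=1$, so $|\Psi''|\ge1/B$. Differentiating further gives, by induction, $|g^{(n)}(y_*)|\le M_n(B)$ for all $n\ge2$, with constants independent of $(t,m)$ and $g$. The set of $g$ having such a point is closed. It has empty interior: as $R\to\infty$, the function $R^{1/2-n}\sin(Ry)$ tends to zero in $C^{n-1}$, while at every point its derivative of order $n$ or $n+1$ is large. Hence, for generic $g$, all the sets $\cO(t,m)$ are finite.

\emph{Independence.} Let $\theta\in\fA(0,m_0)$, let $t$ be good and let $m=\theta_t$. Suppose that $\sum c_kp_k=0$ with $\sum c_k=0$ and $c\neq0$. Since $m$ has a density, analyticity shows that $\sum c_ku^{\lambda_k}(t,\cdot)$ is constant. By \eqref{eq:tangent}, $\sum c_kh(p_k)=0$. The equation for $u^\lambda$ then gives $\int\sum c_k\partial_tu^{\lambda_k}\,dm=0$.

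Choose a finite sum $m'=\sum_j\sigma_j\delta_{x_j}$, with real weights of total one, that gives the same integrals as $m$ to the finitely many functions $u^{\lambda_k}$, $\partial_\lambda u^{\lambda_k}$, $\partial_tu^{\lambda_k}$ at time $t$. Let $\zeta$ consist of $t$, the atoms and the weights, and put
\[
\Phi=g(y)-\lambda y+\sum_j\sigma_ju^\lambda(t,x_j).
\]
By \eqref{eq:aggregate}, the points $(y_k,\lambda_k)$ are critical and have the same value. We have just shown that $\sum c_k\nabla_\zeta\Phi(\zeta,y_k,\lambda_k)=0$. Lemma \ref{lem:sard}, applied for each number of atoms, excludes this for generic $g$. Hence Theorem \ref{thm:main} applies. \qed

\section{Interaction through the means: a case study}\label{sec:means}

In model \ref{m2} we have $v^N(t,x)=Nu(t,\frac1N\sum_ix^i)$, where $u=u^N$ solves
\begin{equation}\label{eq:viscous}
\partial_tu+\tfrac1{2N}\Delta u=\hh(\nabla u),\qquad u(T)=g .
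\end{equation}
The mean $\xi$ of the optimal system satisfies $d\xi=-\nabla\hh(\nabla u)\,dt+N^{-1/2}dB$.

\subsection{Proof of Theorem \ref{thm:generic} for \ref{m2}}

Let $x$ be the mean of $m$. By strict convexity, the optimizers from $(t,m)$ are the constant controls $(y-x)/(T-t)$, where $y$ minimizes
\[
\Phi(t,x,y)=g(y)+(T-t)L\Big(\frac{y-x}{T-t}\Big).
\]
Their momenta $p=\nabla g(y)=-\nabla L(\frac{y-x}{T-t})$ are distinct constants, and $\nabla_{(t,x)}\Phi=(\hh(p),p)$. By Lemma \ref{lem:sard}, for generic $g$ these vectors are affinely independent, so there are at most $d+2$ of them. At a good time of $\theta$, \eqref{eq:tangent} says that $\hh$ agrees with an affine function on the momenta. So the momenta themselves are affinely independent. If $d=1$, the same identity and the strict convexity of $\hh$ leave at most two momenta, for every $g$. In both cases Theorem \ref{thm:main} applies. \qed

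\subsection{Failure of the LDP: Proof of Theorem \ref{thm:fail}}

We arrange four branches that meet at the origin, and make their weights oscillate with $N$. Along one subsequence the first two branches share a shock on which it is cheap to stay. Along another subsequence they are separated by the other two.

\smallskip
\emph{Step 1: the Hamiltonian.} Let $k:\RR\to\RR$ be smooth and even, with $0\le k''\le\frac12$, $k=0$ on $[-2,2]$, and $k(s)=|s|-\kappa$ for $|s|\ge5$. Then $2\le\kappa\le5$. For $p=(p^1,p^2)$ put
\[
\hh(p)=\tfrac12|p|^2-k(p^1),
\]
and let $L$ be its Legendre transform. Condition \ref{a2} holds with $\gamma=1$ and $\Gamma=2$. Fix $P\ge1400$ and put
\[
c=\hh(P,0),\quad R=\sqrt{2c},\quad p_{1}=-p_2=(P,0),\quad p_3=-p_4=(0,R),\quad\nu_j=\nabla\hh(p_j).
\]
For $|q|\le1$ we have $\hh(p_j+q)=c+\nu_j\cdot q+\frac12|q|^2$.

\smallskip
\emph{Step 2: oscillating weights.} Let $\phi_0>0$ be small and $r_n=\phi_0/(2\,n!)$. Let $\chi_0:\RR\to[0,1]$ be smooth and even, equal to $0$ on $[-1,1]$ and to $1$ outside $(-2,2)$. Starting from $N_0=1$, choose successively $\eps_n>0$ and integers $N_n>N_{n-1}$ such that
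\[
\|\eps_n\chi_0(\cdot/r_n)\|_{C^n}\le\phi_0^22^{-n},\qquad N_{n-1}\eps_n\le2^{-n},\qquad e^{-N_n\eps_n}\le r_n .
\]
Let $\psi_1=\psi_2$ be the sum of $\eps_n\chi_0(\cdot/r_n)$ over even $n\ge2$, and let $\psi_3=\psi_4$ be the sum over odd $n$. These functions are smooth and vanish only at $0$. Put $I_j=\int_{-\phi_0}^{\phi_0}e^{-N\psi_j}$. At $N=N_n$, the function containing the $n$th term has $I_j\le Cr_n$, and the other has $I_j\ge2r_{n-1}/e$. So $\log(I_3/I_1)$ tends to $+\infty$ along even $n$ and to $-\infty$ along odd $n$.

Let $\phi$ be the angle between $y$ and $-\nu_j$. Let $\zeta_j$ be the product of a radial cutoff and an even angular cutoff, with values in $[0,1]$. We take it equal to $1$ on the sector $\{|\phi|\le\phi_0,\ \frac12\le|y|/|\nu_j|\le3\}$ and supported in $\{|\phi|\le2\phi_0,\ \frac14\le|y|/|\nu_j|\le4\}$, with the same cutoff profiles for all $j$. Define
\[
g_j(y)=p_j\cdot y+\tilde g_j(y),\qquad\tilde g_j=\zeta_j\,\big(\psi_j(\phi)-|\nu_j||y|(1-\cos\phi)\big).
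\]
Then $|\nabla\tilde g_j|\le C\phi_0\le1$ if $\phi_0$ is small. Put $\tau=2-t$. By the Cole--Hopf transform,
\[
u_j(t,x)=p_j\cdot x-c\tau-\tfrac1N\log\EE\exp\big(-N\tilde g_j(x-\tau\nu_j+N^{-1/2}B_\tau)\big)
\]
satisfies $|\nabla u_j-p_j|\le1$ and solves \eqref{eq:viscous} with terminal value $g_j$. For $x=0$, the exponent of the Gaussian integral is $-N$ times
\[
\tilde g_j(y)+\frac{|y+\tau\nu_j|^2}{2\tau}=\frac{(|y|-\tau|\nu_j|)^2}{2\tau}+\zeta_j\psi_j(\phi)+(1-\zeta_j)|\nu_j||y|(1-\cos\phi).
\]
For $t\le1$ this is bounded away from zero outside the sector, while $I_j\ge N^{-1/2}/C$. Integration in polar coordinates gives, uniformly in $t\le1$,
\begin{equation}\label{eq:weights}
Nu_j(t,0)=-Nc\tau-\log(\sqrt N I_j)+O(1).
\end{equation}
Hence $M_N(t):=N(u_1-u_3)(t,0)$ tends uniformly to $+\infty$ along $(N_{2n})$ and to $-\infty$ along $(N_{2n+1})$. Reflection in $x^1$ exchanges $u_1$ and $u_2$, and reflection in $x^2$ exchanges $u_3$ and $u_4$.

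\smallskip
\emph{Step 3: the terminal cost.} Using a partition of unity, choose $g\in\cG_2$ with $g\ge\min_jg_j$, and with $g=g_j$ within distance $4$ of the segment $\{-\tau\nu_j:1\le\tau\le2\}$. By the computation \eqref{eq:softmin}, $\frac1NS_2(Nu_1,\dots,Nu_4)$ is a subsolution of \eqref{eq:viscous}. So $u\ge\min_ju_j-\frac2N\log4$.

Now start the feedback of $u_j$ at $t\le1$ and $|x|\le1$. Its drift is within $1$ of $-\nu_j$, so it ends in $\{g=g_j\}$ except with exponentially small probability. Thus $u\le u_j+Ce^{-N/C}$ there. Put
\[
w=Nu(t,\cdot/N),\qquad w_j=Nu_j(t,\cdot/N),\qquad\underline w=\min_jw_j .
\]
For large $N$ we have $|w-\underline w|\le3$ for $t\le1$ and $|z|\le N$. Also $\nabla^2w\le C/N$ by \eqref{eq:grad}. So, for fixed $D>0$, uniformly in $t\le1$ and $|z|\le N/2$,
\begin{equation}\label{eq:slope}
\frac{\underline w(z+De_1)-\underline w(z)-6}D-o(1)\le\partial_1w(z)\le\frac{\underline w(z)-\underline w(z-De_1)+6}D+o(1).
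\end{equation}

Write $p=\nabla u$ and $\sigma=k'(p^1)\in[-1,1]$. The conjugate $k^*(\sigma)=\sigma p^1-k(p^1)$ satisfies $0\le k^*(\sigma)\le\kappa|\sigma|$ and $k^*(\pm1)=\kappa$. For every $b\in\RR^2$,
\begin{equation}\label{eq:square}
\tfrac12|b+\nabla\hh(p)|^2=\big(b\cdot p+\hh(p)\big)+\tfrac12|b-\sigma e_1|^2-k^*(\sigma).
\end{equation}
Let $d\xi=b_t\,dt+N^{-1/2}dB$ with $\xi_0=0$. The first term on the right is the drift of $u(t,\xi_t)$, and $u(1,0)-u(0,0)\to c$ by \eqref{eq:weights}. Therefore
\begin{equation}\label{eq:entropy}
\frac12\EE\int_0^1|b+\nabla\hh(p)|^2dt=c+\EE\int_0^1\Big(\tfrac12|b-\sigma e_1|^2-k^*(\sigma)\Big)dt+O(\EE|\xi_1|)+o(1).
\end{equation}
For $\delta\le\frac12$, let $q_N(\delta)$ be the probability that the optimal mean satisfies $\sup_{t\le1}|\xi_t|<\delta$.

\smallskip
\emph{Step 4: the subsequence $(N_{2n+1})$.} On any bounded set, for large $N$, we have $\underline w=w_1$ where $z^1\le0$ and $\underline w=w_2$ where $z^1\ge0$. Take $D=12/P$ in \eqref{eq:slope}. It gives $|p^1|\ge5$ and $\sigma=-\sgn z^1$ where $|z^1|\ge12/P$.

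Use the drift $b=-(\sgn\xi^1,\frac12\sgn\xi^2)$ up to time $1$. Then $\sup_{t\le1}|\xi_t|\to0$ in $\LL^1$. The process $N\xi_{s/N}$ is ergodic, and its first component has invariant density $e^{-2|z|}$. The integrand on the right of \eqref{eq:entropy} equals $\frac18-\kappa$ where $\sigma=-\sgn z^1$, and exceeds this by at most $7$ elsewhere. The exceptional times have asymptotic proportion at most $24/P$, and $7\cdot24/P\le\frac18$. By \ref{t1}, for every $\delta$,
\begin{equation}\label{eq:odd}
\liminf_N-\tfrac1N\log q_N(\delta)\le c-\kappa+\tfrac14 .
\end{equation}

\smallskip
\emph{Step 5: the subsequence $(N_{2n})$.} The gradient bounds give
\[
w_2(z)-\min(w_3,w_4)(z)\ge M_N-Pz^1+R|z^2|-2|z|,
\]
which is positive for $z^1\le M_N/(2P)$. On this half-plane, $\partial_1\underline w\ge-1$. Fix $M>0$. By \eqref{eq:slope} with $D=7$, for large $N$ we have $p^1\ge-2$, and so $\sigma\ge0$, where $z^1\le M$. In the same way, $\sigma\le0$ where $z^1\ge-M$.

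Choose a smooth function $\varphi$ with $\varphi'=1$ on $(-\infty,-M]$, $\varphi'=-1$ on $[M,\infty)$, $|\varphi'|\le1$ and $|\varphi''|\le2/M$. Then $\sigma\varphi'(z^1)=|\sigma|$, and
\[
\tfrac12|b-\sigma e_1|^2-k^*(\sigma)\ge\varphi'(z^1)\,(\sigma-b^1)-\tfrac12-\kappa|\sigma|\ge\tfrac12-\kappa-\varphi'(z^1)\,b^1 .
\]
Let $b$ be the drift of the optimal mean conditioned on $\{\sup_{t\le1}|\xi_t|<\delta\}$. It\^o's formula for $\frac1N\varphi(N\xi^1)$ gives $\EE\int_0^1\varphi'(N\xi^1)\,b^1dt\le\delta+1/M$. By \ref{t1} and \eqref{eq:entropy}, after letting $M\to\infty$,
\begin{equation}\label{eq:even}
\limsup_N-\tfrac1N\log q_N(\delta)\ge c-\kappa+\tfrac12-C\delta .
\end{equation}

Suppose that $(\mu^N)$ satisfied an LDP. By exponential tightness and the contraction principle, so would $(\xi_t)_{t\le1}$. The left sides of \eqref{eq:odd} and \eqref{eq:even} would then have the same limit as $\delta\to0$, namely the rate of the zero path. This is a contradiction. \qed

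\medskip
We close with the explicit form of the rate in dimension one.

\begin{remark}\label{rem:pinning}
Consider \ref{m2} with $d=1$, at a good time with two momenta. Let $\hh_0$ be the chord of $\hh$ between them. The profile equation reduces to $\frac12p'=\hh(p)-\hh_0(p)$, and $a=-\hh'(p)$. In \eqref{eq:ell} we have $b=\rho'/(2\rho)$. Writing the integral in terms of $\sqrt\rho$ gives
\[
\ell_t(\theta)=\tfrac12\operatorname{Var}(\beta_t^\theta)+\inf\operatorname{spec}\Big(-\tfrac12\partial_z^2+\tfrac12(a-\EE\beta^\theta_t)^2+\tfrac12a'\Big).
\]
The potential is constant when $\hh$ is quadratic, but in general it can have a bound state. For example, take $\hh(p)=\frac12p^2-k(p)$, momenta $\pm P$ and $\beta_t^\theta=0$. Using \eqref{eq:square} with $\rho$ close to $e^{-2|z|}$ gives $\ell_t\le c-\kappa+O(1/c)$. The classical rate for either optimal feedback is $\frac12(P-1)^2=c-\kappa+\frac12$. For large $P$, the population is therefore exponentially more likely to remain on the shock than either of the two branches would predict.
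\end{remark}

\end{document}
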